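\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{{\rm vc}}
\newcommand{\vr}{{\rm vr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Ave}{Ave}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.}\ \ }
\newcommand{\epf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{Sharp Estimates for Type, Infratype and Cubic Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare random signs with the best choice of signs for a sum of vectors in a normed space. For every $1<p<2$ we show that the square in Talagrand's inequality $T_p(X)\le C_pI_p(X)^2$ between the type and infratype constants cannot be replaced by a smaller power. For $p=2$ we show that the largest value of $T_2(X)/I_2(X)$ in dimension $n$ is of order exactly $\log n$. We also prove that a symmetric convex body in $\R^n$ with volume ratio $\sqrt n/A$ has a section of dimension $\sqrt n$ which is $CA$-isomorphic to the cube, and that this is optimal.
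\end{abstract}

\section{Introduction}

This article settles two questions recorded by Mendelson and Vershynin in \cite{MV04}, and finds the correct order in a third estimate proved there. Most of it concerns the difference between random signs and optimal signs.

The (gaussian) type $p$ constant $T_p(X)$ and the infratype $p$ constant $I_p(X)$ of a real normed space $X$ are the least numbers for which all finite sequences in $X$ satisfy
\begin{align*}
\E\Big\|\sum_k g_kx_k\Big\|&\le T_p(X)\Big(\sum_k\|x_k\|^p\Big)^{1/p},\\
\min_{\pm}\Big\|\sum_k\pm x_k\Big\|&\le I_p(X)\Big(\sum_k\|x_k\|^p\Big)^{1/p}.
\end{align*}
Clearly $I_p(X)\le CT_p(X)$. Talagrand \cite{T92} proved that for $1<p<2$ the two notions coincide, with $T_p(X)\le C_pI_p(X)^2$. Whether the square is needed is stated as an open question in \cite{MV04}. In Section \ref{sec:p} we show that it is: for every $1<p<2$ and every $M\ge1$ there is a space with
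$$
I_p(X)\le CM\qquad\text{and}\qquad T_p(X)\ge cM^2 .
$$

For $p=2$ the two notions differ \cite{T04}, and the problem is to find how their ratio depends on the dimension. The upper bounds come from coordinate projections. A class of functions $F$ is said to {\bf $t$-shatter} a set $\sigma$ if there is a function $h$ such that, for each choice of signs $(\eta_i)_{i\in\sigma}$, some $f\in F$ satisfies $\eta_i(f(i)-h(i))\ge t$ on $\sigma$. Let $\vc(F,t)$ be the largest cardinality of such a set. The first of the following two estimates is from \cite{MV03}. The second is Theorem 1.2 of Rudelson and Vershynin \cite{RV}, combined with Dudley's inequality.

\begin{Theorem}\label{thm:entropy}
Let $F\subset[-1,1]^n$ and let $\mu$ be the uniform probability on $\{1,\dots,n\}$. For $0<t<1$, the class $F$ has a $t$-net in $L_2(\mu)$ of cardinality at most $(2/t)^{C\vc(F,ct)}$. Moreover,
$$
\E\sup_{f\in F}\sum_{i=1}^n g_if(i)\le C\sqrt n\int_0^\infty\sqrt{\vc(F,t)}\,dt .
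$$
\end{Theorem}

The first estimate was used in \cite{MV04} to show that $T_2(X)\le CI_2(X)\log^{3/2}n$ when $\dim X=n$, and with the second the same argument gives $\log n$. In Section \ref{sec:2} we construct spaces which attain this bound. Thus
$$
\sup_{\dim X\le n}\frac{T_2(X)}{I_2(X)}\sim\log n .
$$

The two constructions share one mechanism. The space is divided into $L$ levels of increasing dimension, and a random sum can be large on all of them at once. We attach random vectors to the basis, so that any family which is large on a high level also spans most of each lower level. A slight bias in the signs of that family then cancels the lower levels, and the best signs pay only for a bounded number of levels. The main difficulty is that this has to work for all vectors of the space, including those designed to avoid the lower levels. Section \ref{sec:random} provides the required uniform estimates.

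Our last topic is the volume ratio $\vr(D)=({\rm vol}\,D/{\rm vol}\,\mathcal E)^{1/n}$, where $\mathcal E$ is the largest ellipsoid in the symmetric convex body $D\subset\R^n$. By results of Rudelson \cite{R} and Vershynin \cite{V}, if $\vr(D)\ge\sqrt n/A$ then some section of $D$ of dimension $c(A)\sqrt n$ is $C(A)\log n$-isomorphic to the cube. The other question in \cite{MV04} is whether this logarithm is necessary. In Section \ref{sec:vr} we remove it and find the optimal dependence on $A$. That section is independent of the others, and relies on the recent optimal $M$-estimate for isotropic bodies \cite{BK,Le,Bi}.

We end with notation. The letters $c,C,c_1,\dots$ stand for positive absolute constants, and $a\sim b$ means $cb\le a\le Cb$. The $g_k$ are independent standard gaussians and the $\eps_k$ are independent uniform signs. We write $|\cdot|$ for the Euclidean norm and for cardinality, $B_p$ for the unit ball of $\ell_p$, and $\Ave$ for the average over a finite set. Standard facts on concentration, symmetrization, contraction and volumes can be found in \cite{L,LT,P}.

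\section{Random vectors on several levels}\label{sec:random}

Fix $q\ge2$. Let $V$ be a disjoint union of finite sets $V_1,\dots,V_L$ whose cardinalities $n_j$ satisfy
$$
n_{j+1}\ge n_j^{q/2},\qquad |V|\le\exp(n_1^{1/10}),
$$
with $n_1$ larger than a suitable absolute constant. Put $H=\R^V$ and $H_j=\R^{V_j}$, and let $x^j$ be the component of $x\in H$ in $H_j$. We write $V_{>j}$ and $V_{\ge j}$ for the corresponding unions of levels. For $w\in V_j$ let $\omega_{j,w}=e_w$. For $w\in V_{>j}$ the vectors $\omega_{j,w}$ are given by the next lemma.

\begin{Lemma}\label{lem:random}
There are unit vectors $\omega_{j,w}\in H_j$, $w\in V_{>j}$, with the following properties for all $l<J$.

{\rm(i)} $|\ip{\omega_{l,v}}{\omega_{l,w}}|\le n_1^{-1/3}$ for distinct $v,w\in V_{>l}$.

{\rm(ii)} $\big(\Ave_{v\in V_J}|\ip{\omega_{l,v}}{\theta}|^q\big)^{1/q}\le C\sqrt{q/n_l}\,|\theta|$ for all $\theta\in H_l$.

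{\rm(iii)} Let $j\le L$, let $2\le Q\le n_1^{1/10}$ be an integer, and let $W:H_l\to H_j$ have norm at most $1$. Then all but $CQ^5n_l$ of the points $v\in V_J$ satisfy
\begin{equation}\label{eq:bilinear}
\big|\ip{W\omega_{l,v}}{\omega_{j,w}}-\Delta\big|\le1/Q\qquad\text{for all }w\in V_{\ge j},
\end{equation}
where $\Delta={\rm tr}\,W/n_l$ if $(j,w)=(l,v)$, and $\Delta=0$ otherwise.
\end{Lemma}

\pf Choose the vectors independently and uniformly on the spheres. Property (i) fails with probability at most $C|V|^3\exp(-cn_1^{1/3})$.

For a fixed unit vector $\theta$, the quantity $(\sum_{v\in V_J}|\ip{\omega_{l,v}}{\theta}|^q)^{1/q}$ is a $1$-Lipschitz function on a product of spheres, with mean at most $Cn_J^{1/q}\sqrt{q/n_l}$. It exceeds its mean by a suitable constant with probability at most $e^{-3n_l}$. Since $n_J^{1/q}\ge\sqrt{n_l}$, a $1/2$-net with $5^{n_l}$ points shows that (ii) fails with probability at most $L^2e^{-n_1}$.

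For (iii), fix $l,J,j,Q$ and put $N=\max(n_l,n_j)$. Call $(v,w)\in V_J\times V_{>j}$ an $s$-bad pair for $W$ if the left side of \eqref{eq:bilinear} exceeds $s$. For a fixed $W$ this has probability at most $Ce^{-cNs^2}$. Indeed, if the two random vectors are distinct we condition on the one in the smaller space, and otherwise we have a $2$-Lipschitz function on the sphere with mean $\Delta$. Call pairs disjoint if they involve no common random vector.

The operators of norm at most $1$ have a $1/(4Q)$-net of cardinality at most $(9Q)^{n_lN}$. The probability that a member of the net has $m$ disjoint $1/(2Q)$-bad pairs is at most
$$
(9Q)^{n_lN}\big(C|V|^2e^{-cN/Q^2}\big)^m .
$$
As $N/Q^2\ge n_1^{4/5}$, this is less than $e^{-n_1}$ for $m=\lceil CQ^3n_l\rceil$. A union bound over $l,J,j,Q$ therefore gives a choice of vectors for which (i) and (ii) hold and no $W$ has $m$ disjoint $1/Q$-bad pairs.

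Next, (i) implies that for $|\theta|\le1$,
\begin{equation}\label{eq:degree}
\big|\{v\in V_J:|\ip{\omega_{l,v}}{\theta}|>1/Q\}\big|\le2Q^2|\theta|^2 .
\end{equation}
Indeed, if this set has $s$ elements, adding them with suitable signs gives $s^2/Q^2\le|\theta|^2(s+s^2n_1^{-1/3})\le|\theta|^2s+s^2/(2Q^2)$.

Given $W$, take a maximal family of disjoint $1/Q$-bad pairs. It involves at most $2m$ vectors, and every $1/Q$-bad pair involves one of them. By \eqref{eq:degree} with $\theta=W^*\omega_{j,w}$, at most $2m(1+2Q^2)$ points $v$ occur in such pairs. Finally, the coordinate vectors $\omega_{j,w}=e_w$ exclude at most $2Q^2\sum_w|W^*e_w|^2\le2Q^2n_l$ further points.
\epf

Fix such vectors. In the applications, a functional $\varphi_l$ which obstructs cancellation on level $l$ will be correlated with a random sum $\tau$. The next lemma shows that this correlation can be detected at almost every point of any higher level. All random vectors in it take finitely many values.

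\begin{Lemma}\label{lem:test}
Let $l<J$, $B\ge2$ and $4B\le Q\le n_1^{1/50}$. Let $\LL$ be a set of at most $B$ levels which contains $l$. Assume that random vectors $\tau\in H_l$ and $\varphi_j\in H_j$, $j\in\LL$, satisfy
$$
|\varphi_j|\le1,\qquad\E\ip{\tau}{\theta}^2\le|\theta|^2\ \text{ for all }\theta,\qquad\E\ip{\varphi_l}{\tau}\ge\sqrt{n_l}/B .
$$
Then there are linear functions $\xi_v$ of $\tau$, $v\in V_J$, with $\E\xi_v^2\le1$, for which the following holds.

{\rm(a)} For all but $CQ^{16}n_l$ points $v\in V_J$,
$$
\sqrt{n_l}\;\E\ip{\varphi_l}{\omega_{l,v}}\xi_v\ge\frac1{4B}
\qquad\text{and}\qquad
\sqrt{n_l}\,\big|\E\ip{\varphi_j}{\omega_{j,w}}\xi_v\big|\le\frac1Q
$$
whenever $j\in\LL$, $w\in V_{\ge j}$ and $(j,w)\ne(l,v)$.

{\rm(b)} Every random vector $f\in H$ with $\|f\|_q\le1$ satisfies
$$
\Ave_{v\in V_J}\|\E f\xi_v\|_q\le C\sqrt{q/n_l}.
$$
\end{Lemma}

\pf By the assumption on $\tau$, we have $|\E\chi\tau|^2\le\E\chi^2$ for every scalar random variable $\chi$. Hence the operators $W_j\theta=\E\ip{\tau}{\theta}\varphi_j$ have Hilbert--Schmidt norm at most $1$, and ${\rm tr}\,W_l\ge\sqrt{n_l}/B$. Each $W_j$ has at most $n_l/(4B^3)$ singular values above $\lambda=2B^{3/2}/\sqrt{n_l}$. Let $\Pi$ be the orthogonal projection in $H_l$ whose kernel is spanned by all the corresponding right singular vectors. The kernel has dimension at most $n_l/(4B^2)$, so
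$$
\|W_j\Pi\|\le\lambda,\qquad{\rm tr}(W_l\Pi)\ge\sqrt{n_l}/(2B).
$$
Set $\xi_v=\ip{\tau}{\Pi\omega_{l,v}}$. Since $\E\ip{\varphi_j}{\omega_{j,w}}\xi_v=\ip{W_j\Pi\omega_{l,v}}{\omega_{j,w}}$, part (a) follows from Lemma \ref{lem:random}(iii), applied to each $W_j\Pi/\lambda$ with $\lceil Q^3\rceil$ in place of $Q$.

The $w$-th coordinate of $\E f\xi_v$ is $\ip{\omega_{l,v}}{\theta_w}$, where $\theta_w=\Pi\,\E f(w)\tau$ satisfies $|\theta_w|^q\le\E|f(w)|^q$. Part (b) follows by raising Lemma \ref{lem:random}(ii) to the power $q$ and summing over $w$.
\epf

\section{Type and infratype for $p<2$}\label{sec:p}

In this section we show that Talagrand's inequality has the right order.

\begin{Theorem}\label{thm:p}
For every $1<p<2$ and every $M\ge1$ there is a finite dimensional space $X$ with $I_p(X)\le CM$ and $T_p(X)\ge cM^2$, where $C$ and $c$ are absolute constants.
\end{Theorem}

The unit ball will be a sum of convex bodies, one of which is an image of an $\ell_1$-ball. Sums of this kind are also used in \cite{LN} to prove that a different quadratic inequality is sharp.

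Let $q=p/(p-1)$. We may assume that $M=L^{1/q}$ for an integer $L\ge2$. In this section $K,K_0,K_1$ denote constants which depend only on $p$ and $L$. We first choose a large number $\Gamma$, depending only on $p$ and $L$. Then we choose $\Lambda\ge M$ with $\Gamma L\Lambda^{1-q/2}\le1$. Finally, we use Section \ref{sec:random} with $n_{j+1}=n_j^{\lceil4q\rceil}$ and $n_1$ sufficiently large. The symbol $o(1)$ refers to $n_1\to\infty$ with the other parameters fixed.

Put $\nu_j=n_j^{1/p-1/2}$ and define a norm on $H$ by
$$
\|y\|_Y=\|y\|_p+\sum_jn_j^{-1/q}\|y^j\|_1 .
$$
By H\"older's inequality, $\|y\|_Y\le2M\|y\|_p$ and $\|y\|_Y\le2\sum_j\nu_j|y^j|$. Define $R:H\to H$ and $u$ by
$$
(R\zeta)^l=\frac{\Gamma}{\nu_l}\sum_{w\in V_{>l}}\zeta(w)\,\omega_{l,w},\qquad u={\rm Id}+R .
$$
Lemma \ref{lem:random}(i) and the parallelogram identity give, respectively,
\begin{align}
\|R\zeta\|_Y&\le2\Gamma L\big(|\zeta|+n_1^{-1/6}\|\zeta\|_1\big),\label{eq:R1}\\
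\E\Big\|\sum_k\eps_kR\zeta_k\Big\|_Y&\le2\Gamma L\Big(\sum_k\|\zeta_k\|_1^2\Big)^{1/2}.\label{eq:R2}
\end{align}
Let $X$ be $H$ with the unit ball
$$
B_X=u(S)+B_Y,\qquad S=MB_1+(B_p\cap\Lambda B_1).
$$
Note that $\|\cdot\|_X\le\|\cdot\|_Y$ and that $S\subset2MB_p\cap2\Lambda B_1$.

\begin{Lemma}\label{lem:typep}
$T_p(X)\ge cM^2$.
\end{Lemma}

\pf Let $\eps\in H$ be a vector of random signs, and put $\zeta=\sum_jn_j^{-1/p}\eps^j$ and $f=\sum_jn_j^{-1/q}\eps^j$. Then $\ip f\zeta=L$ and $\|f\|_{Y^*}\le1$. For $v\in V_j$,
$$
|\ip f{ue_v}|\le n_j^{-1/q}+\Gamma\sum_{l<j}n_l^{-1/2}|\ip{\eps^l}{\omega_{l,v}}| .
$$
With probability at least $1/2$, all the inner products on the right are at most $C\sqrt{\log|V|}$. In that case $\|f\|_{X^*}\le1+o(1)\le2$, so $\E\|\zeta\|_X\ge L/4$. By \eqref{eq:R2}, $\E\|R\zeta\|_X\le2\Gamma L(\sum_jn_j^{1-2/p})^{1/2}=o(1)$. Therefore $\E\|u\zeta\|_X\ge L/5$.

The vector $u\zeta$ is the Rademacher sum of the vectors $n_j^{-1/p}ue_v$, $v\in V_j$, $j\le L$, and $\|ue_v\|_X\le1/M$. Gaussian averages dominate Rademacher averages up to a constant, so $T_p(X)\ge cML^{1-1/p}=cM^2$.
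\epf

The second summand of $S$ is there to make the next estimate independent of $\Gamma$.

\begin{Lemma}\label{lem:R}
If $\zeta_k\in a_kS$ and $\sum a_k^p\le1$, then $\E\|\sum\eps_kR\zeta_k\|_X\le CM$.
\end{Lemma}

\pf Define $\rho$ by $\Gamma L\Lambda\rho^{1-p/2}=1$. By \eqref{eq:R2}, the terms with $a_k\le\rho$ contribute at most $4$. Let $\zeta=\sum_{a_k>\rho}\eps_k\zeta_k$ and $s=\|\zeta\|_p$. Then $\|\zeta\|_1\le2\Lambda\rho^{1-p}$, and $\E s\le2M$ because $\ell_p$ has Rademacher type $p$ with constant $1$.

Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ consists of the coordinates of modulus greater than $s\Lambda^{-1/(p-1)}$. Then $\zeta'\in s(B_p\cap\Lambda B_1)$, so
$$
\|R\zeta'\|_X\le\|u\zeta'\|_X+\|\zeta'\|_Y\le s+s(1+\Lambda n_1^{-1/q})\le3s .
$$
Also $|\zeta''|\le s\Lambda^{1-q/2}$, so $\|R\zeta''\|_Y\le2s+o(1)$ by \eqref{eq:R1}.
\epf

\pf[Proof of Theorem \ref{thm:p}] It remains to bound the infratype. Let $x_k\in X$ have norms $a_k>0$ with $\sum a_k^p=1$. We look for signs with $\|\sum\pm x_k\|_X\le CM$.

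\step{Step 1. Decomposition.}
Choose $\zeta_k\in a_kS$ with $\|x_k-u\zeta_k\|_Y\le a_k$. Put $\delta=M^{-1/(p-1)}$, and let $z_k$ consist of the coordinates of $\zeta_k$ of modulus greater than $\delta a_k$. Then $\|z_k\|_p\le2Ma_k$ and $|{\rm supp}\,z_k|\le K$. If $\zeta\in MB_1$, then $\sum_v\min(|\zeta(v)|,\delta)^p\le M\delta^{p-1}=1$. It follows that $\|\zeta_k-z_k\|_p\le2a_k$. Since also $\|\zeta_k-z_k\|_1\le2\Lambda a_k$, we get
$$
x_k=z_k+R\zeta_k+y_k,\qquad\|y_k\|_Y\le4a_k .
$$
For a set of indices $T$ put $s_T(v)=(\sum_{k\in T}z_k(v)^2)^{1/2}$, and write $s$ when $T$ consists of all indices. Then $\|s\|_p\le2M$. By Lemma \ref{lem:R} and the type of $\ell_p$, for every $T$ and every $\Omega\subset V$,
\begin{equation}\label{eq:basic}
\E\Big\|\sum_{k\in T}\eps_k(x_k-z_k1_\Omega)\Big\|_X\le CM+\sum_jn_j^{-1/q}\sum_{v\in V_j\setminus\Omega}s_T(v).
\end{equation}
Let $b_j=n_j^{-1/q}\|s^j\|_1\le2M$. If all $b_j\le1/L$, we are done by \eqref{eq:basic}. Otherwise let $J$ be the largest level with $b_J>1/L$, so that $\sum_{j\ge J}b_j\le3M$.

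\step{Step 2. The part to be cancelled.}
Define $K_0$ by $K_0^{p-1}=L(2M)^p$, and set
\begin{gather*}
T=\{k:a_k\le n_J^{-1/(2p)}\},\qquad
\Omega=\bigcup_{l<J}\{v\in V_l:s(v)\le K_0n_l^{-1/p}\},\\
t=\sum_{k\notin T}\eps_kz_k1_\Omega .
\end{gather*}
For $l<J$ we have $n_l^{-1/q}\sum_{v\in V_l\setminus\Omega}s(v)\le K_0^{1-p}\|s\|_p^p\le1/L$, and
$$
n_l^{-1/q}\|s_T^l\|_1\le2M\nu_l\Big(\sum_{k\in T}a_k^2\Big)^{1/2}\le2M(n_l^2/n_J)^{(2-p)/(4p)}=o(1).
$$
Thus \eqref{eq:basic} gives
\begin{equation}\label{eq:two}
\E\Big\|\sum_{k\notin T}\eps_kx_k-t\Big\|_X\le CM,\qquad
\E\Big\|\sum_{k\in T}\eps_kx_k\Big\|_X\le CM .
\end{equation}
We claim that
\begin{equation}\label{eq:claimp}
\E\min_{\beta\in[-1,1]^T}\Big\|t+\sum_{k\in T}\beta_kx_k\Big\|_p\le1 .
\end{equation}
This implies the theorem. Indeed, choose uniform signs outside $T$, then a minimizer $\beta$, and then independent signs with means $\beta_k$ on $T$. By symmetrization, contraction and \eqref{eq:two}, replacing $\beta$ by these signs changes the sum by a vector of expected norm at most $CM$. Since $\|\cdot\|_X\le2M\|\cdot\|_p$, the whole signed sum has expected norm at most $CM$.

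\step{Step 3. The short vectors cover much of level $J$.}
We have $\sum_{k\notin T}\|z_k\|_1\le2\Lambda n_J^{1/(2q)}$, and hence $n_J^{-1/q}\|s_T^J\|_1\ge1/(2L)$. By H\"older's inequality, the set
$$
V'=\{v\in V_J:s_T(v)\ge n_J^{-1/p}/(4L)\}
$$
has at least $n_J/K$ points. For $v\in V'$ let $T_v=\{k\in T:z_k(v)\ne0\}$ and $m_v=\sum_{k\in T_v}a_k$. Then $m_v\ge s_T(v)/(2M)\ge n_J^{-1/p}/K$. Put
$$
h_v=\frac1{m_v}\sum_{k\in T_v}{\rm sign}(z_k(v))\,x_k=R\eta_v+y'_v,
$$
where $\eta_v$ is the same combination of the $\zeta_k$. Then
$$
\|\eta_v\|_1\le2\Lambda,\qquad\eta_v(v)\ge\delta,\qquad\|y_v'\|_p\le6M .
$$
Each $k$ lies in at most $K$ of the sets $T_v$, so for every $f\in H$,
\begin{equation}\label{eq:hp}
\Ave_{v\in V'}|\ip f{h_v}|\le Kn_J^{-1/q}\sum_{k\in T}|\ip f{x_k}| .
\end{equation}

\step{Step 4. Proof of \eqref{eq:claimp}.}
By duality, the minimum equals $\ip ft-\sum_{k\in T}|\ip f{x_k}|$ for some $f\in B_q$, which depends on the signs. Suppose that \eqref{eq:claimp} fails. Then $\E\ip{f^l}{t^l}\ge1/L$ for some $l<J$, and
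\begin{equation}\label{eq:smallp}
\E\sum_{k\in T}|\ip f{x_k}|\le\E\|t\|_p\le2M .
\end{equation}
Since the $z_k$ have supports of size at most $K$, every $\theta\in H_l$ satisfies
$$
\E\ip{t^l}\theta^2\le K\sum_{v\in\Omega}s(v)^2\theta(v)^2\le K_1^2n_l^{-2/p}|\theta|^2,
$$
where $K_1\ge1$. Apply Lemma \ref{lem:test} with all the levels and with
$$
\varphi_j=f^j/\nu_j,\qquad\tau=n_l^{1/p}t^l/K_1,\qquad B=K_1L,\qquad Q=16B\Lambda L/\delta .
$$
We have $\ip f{R\eta_v}=\Gamma\sum_j\sum_{w\in V_{>j}}\eta_v(w)\ip{\varphi_j}{\omega_{j,w}}$. By part (a), at least half of the points $v\in V'$ satisfy
$$
\sqrt{n_l}\;\E\ip f{R\eta_v}\xi_v\ge\Gamma\Big(\frac\delta{4B}-\frac{2\Lambda L}Q\Big)=\frac{\Gamma\delta}{8B}.
$$
On the other hand, part (b) gives $\sqrt{n_l}\Ave_{V'}|\E\ip f{y'_v}\xi_v|\le K$. Moreover $|\ip f{h_v}|\le\|h_v\|_p\le K\Gamma\Lambda$, so the Cauchy--Schwarz inequality, \eqref{eq:hp} and \eqref{eq:smallp} give
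$$
\sqrt{n_l}\Ave_{v\in V'}|\E\ip f{h_v}\xi_v|\le\big(K\Gamma\Lambda\,n_ln_J^{-1/q}\big)^{1/2}=o(1).
$$
Since $R\eta_v=h_v-y'_v$, we obtain $\Gamma\delta/(16B)\le K+1$. The numbers $\delta$, $B$ and $K$ depend only on $p$ and $L$, so this is false when $\Gamma$ is large.
\epf

\section{Type and infratype $2$}\label{sec:2}

We now determine the largest gap between the two constants in a given dimension.

\begin{Theorem}\label{thm:2}
For every $n\ge2$,
$$
c\log n\le\sup_{\dim X\le n}\frac{T_2(X)}{I_2(X)}\le C\log n .
$$
\end{Theorem}

The upper bound is the argument of \cite{MV04} with the estimate of \cite{RV}. By \cite{TJ} and \cite[Theorem 3.1]{BKT}, up to an absolute constant $T_2(X)$ can be computed on $n$ unit vectors $x_i$. Let $F=\{(f(x_i))_{i\le n}:f\in B_{X^*}\}$. If $\sigma$ is $t$-shattered by $F$, then all the sums $\sum_{i\in\sigma}\pm x_i$ have norm at least $t|\sigma|$. Hence $\vc(F,t)\le\min(n,I_2(X)^2/t^2)$, and $\vc(F,t)=0$ for $t>1$. It remains to apply Theorem \ref{thm:entropy}.

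For the lower bound the number of levels must be proportional to $\log n$, so the levels cannot be widely separated. We use a random perturbation of the summation operator on a binary tree.

We may assume that $n$ is large. Take $L\sim\log n$ with $2^{2L+1}\le n$, and use Section \ref{sec:random} with $q=2$ and $V_j=\{0,1\}^{L+j}$. For $z\in\R^{V_L}$ and $w\in V$, let $z(w)$ be the sum of $z$ over the words in $V_L$ which begin with $w$. Thus $\sum_{w\in V_j}|z(w)|\le\|z\|_1$ for each $j$. Define
$$
F_l=\big\{f\in H_l:|\ip f{\omega_{l,w}}|\le(j-l+1)\,n_l^{-1/2}\ \text{ for all }j\ge l,\ w\in V_j\big\},
$$
and for $y\in H$ let $N_l(y)=\max_{f\in F_l}\ip f{y^l}$. The constraints with $j=l$ show that $F_l\subset B_2$, so $N_l(y)\le|y^l|$.

By \v Sid\'ak's lemma, the gaussian measure of $\sqrt{n_l}F_l$ is at least
$$
\prod_{i\ge0}\mathbb P\{|g_1|\le i+1\}^{2^in_l}\ge c^{n_l},
$$
and so is its volume. By Urysohn's inequality, a standard gaussian vector $G$ in $H_l$ satisfies
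\begin{equation}\label{eq:width}
\E N_l(G/\sqrt{n_l})\ge c_1 .
\end{equation}
Put $\alpha=1/1000$, $\gamma_0=1$ and $\gamma_i=\kappa2^{-\alpha i}$ for $i\ge1$. The absolute constant $\kappa>0$ is chosen so that $\sum_{i\ge1}(i+1)\gamma_i\le\min(1,c_1/2)$. Define $u:\R^{V_L}\to H$ by
$$
(uz)^l=\sum_{j\ge l}\gamma_{j-l}\sum_{w\in V_j}z(w)\,\omega_{l,w}.
$$
Then
\begin{equation}\label{eq:u}
|(uz)^l|\le2\|z\|_1,\qquad N_l(uz)\le2n_l^{-1/2}\|z\|_1 .
\end{equation}
Finally, let $M=\sqrt{n_1}$ and $\delta=n_1^{-1/4}$, and define two norms on $H$ by
$$
\|y\|_Y=\sum_lN_l(y)+\delta|y|,\qquad B_X=Mu(B_1)+B_Y .
$$
We shall show that $T_2(X)\ge cML$ and $I_2(X)\le CM$.

\begin{Lemma}\label{lem:type2}
$T_2(X)\ge cML$.
\end{Lemma}

\pf By \eqref{eq:u}, $\sum_lN_l\le8\|\cdot\|_X$. Let $z=n_L^{-1/2}\sum_{v\in V_L}g_ve_v$. For each $j$, the variables $z(w)$, $w\in V_j$, are independent gaussians of variance $1/n_j$. The term $j=l$ of $(uz)^l$ is therefore covered by \eqref{eq:width}, and each other term has expected length at most $\gamma_{j-l}$. Hence $\E N_l(uz)\ge c_1/2$ and $\E\|uz\|_X\ge cL$. Since $\|ue_v\|_X\le1/M$, the lemma follows.
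\epf

For the infratype, consider vectors of $X$ with norms $a_k$, where $\sum a_k^2=1$, and divide them by $M$. They take the form
$$
x_k=uz_k+y_k,\qquad\|z_k\|_1\le a_k,\qquad|y_k|\le\delta a_k ,
$$
and it suffices to find signs with $\|\sum\pm x_k\|_Y\le C$. Since $\|y\|_Y\le2\sqrt L\,|y|$ and $\delta\sqrt L\le C$, random signs will do if all the $z_k$ vanish. Assume that they do not.

As before, put $s_T(w)=(\sum_{k\in T}z_k(w)^2)^{1/2}$, and write $s$ when $T$ consists of all indices. Then $|s^j|\le1$, and so $b_j=n_j^{-1/2}\|s^j\|_1\le1$. Let $J$ maximize $2^{\alpha j}b_j$, and set
$$
b=b_J,\qquad D_l=2^{2\alpha(J-l)} .
$$
Call a level $l$ {\bf low} if $D_l\ge C_0/b$, where $C_0$ is a large absolute constant which will be fixed in Lemma \ref{lem:low}. The low levels form an initial segment below $J$. Let $P$ be the coordinate projection of $H$ onto them. The other levels need no cancellation.

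\begin{Lemma}\label{lem:high}
If a random sequence $\theta=(\theta_k)$ satisfies $\E\ip\theta\lambda^2\le|\lambda|^2$ for all $\lambda$, then $\E\|\sum_k\theta_k(x_k-Puz_k)\|_Y\le C$.
\end{Lemma}

\pf The vectors $y_k$ and the term $\delta|\cdot|$ of the norm contribute at most $C\delta\sqrt L$. Let $z=\sum\theta_kz_k$. Using either $N_l\le|\cdot|$, or $\E|z(w)|\le s(w)$ and the definition of $F_l$, we get
$$
\E N_l\Big(\sum_{w\in V_j}z(w)\,\omega_{l,w}\Big)\le\min(1,4^{j-l}b_j)\le2^{\alpha(j-l)/2}b_j^{\alpha/4}.
$$
Hence the sum of $\E N_l(uz)$ over the levels which are not low is at most $C\sum b_j^{\alpha/4}$, summed over the same levels. On these levels $b_j\le b\sqrt{D_j}$, and the numbers $b\sqrt{D_j}$ form a geometric progression with ratio $2^{-\alpha}$, bounded by $\sqrt{C_0}$.
\epf

Set
$$
a=\frac2{b\sqrt{n_J}},\qquad T=\{k:a_k\le a\},\qquad t=\sum_{k\notin T}\eps_kPuz_k .
$$

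\begin{Lemma}\label{lem:low}
If $C_0$ is large enough, then
$$
\E\min_{\beta\in[-1,1]^T}\Big\|t+\sum_{k\in T}\beta_kx_k\Big\|_Y\le C .
$$
\end{Lemma}

\pf The constants in this proof do not depend on $C_0$. By duality, the minimum equals $\ip ft-\sum_{k\in T}|\ip f{x_k}|$, where $f=\varphi+\psi$ depends on the signs, $\varphi^j\in F_j$ for all $j$, and $|\psi|\le\delta$. By \eqref{eq:u}, $\E\ip\psi t\le2\delta\sqrt L$ and $\E\ip{\varphi^l}{t^l}\le2$. It is enough to show that
$$
\E\ip{\varphi^l}{t^l}\le4/D_l\qquad\text{for every low level }l .
$$
Suppose that this fails, let $l$ be the smallest level where it does, and write $D=D_l\ge C_0$. Then
\begin{gather*}
b\ge1/D,\qquad n_J=D^{500}n_l,\qquad D^{500}\le n_1,\\
\gamma_{J-l}=\kappa D^{-1/2},\qquad\delta\sqrt L\le Cn_1^{-1/8}\le CD^{-62}.
\end{gather*}
By the minimality of $l$,
\begin{equation}\label{eq:small2}
\E\sum_{k\in T}|\ip f{x_k}|\le\E\ip ft\le C+2(J-l)\le CD .
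\end{equation}

\step{Step 1. The short vectors cover much of level $J$.}
Since $\sum_{k\notin T}a_k\le1/a$, we have $\|s_T^J\|_1\ge b\sqrt{n_J}/2$. By the Cauchy--Schwarz inequality, $s_T(v)\ge b/(4\sqrt{n_J})$ for at least $2m$ points $v\in V_J$, where $m=b^2n_J/32$. The numbers $\sum_k|z_k(v)|a_k$, $v\in V_J$, have sum at most $1$. Discard the points where they exceed $1/m$. This leaves a set $V'$ with $|V'|\ge m$. For $v\in V'$ put
$$
h_v=m\sum_{k\in T}z_k(v)\,x_k=u\eta_v+y_v',
$$
where $\eta_v$ is the same combination of the $z_k$. Then
$$
\|\eta_v\|_1\le1,\qquad\eta_v(v)=m\,s_T(v)^2\ge b^4/512,\qquad|y'_v|\le\delta .
$$
Also $\Ave_{V'}|\ip f{h_v}|\le a\sum_{k\in T}|\ip f{x_k}|$, so by \eqref{eq:small2},
\begin{equation}\label{eq:h2}
\E\Ave_{v\in V'}\sqrt{n_l}\,|\ip f{h_v}|\le CD^{-248}.
\end{equation}

\step{Step 2. The levels near $l$ have small entropy.}
Let $d=D^{-5}n_l$ and $\LL=\{j:d\le n_j\le D^{100}n_l\}$, so that $|\LL|\le C\log D$. Equip $V'$ with the uniform probability, and consider the random function
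$$
\Phi(v)=\sqrt{n_l}\sum_{j\in\LL}\ip{\varphi^j}{(u\eta_v)^j},\qquad v\in V' .
$$
By \eqref{eq:u}, $|\Phi(v)|\le7D^{5/2}\le D^3$. The difference $\sqrt{n_l}\ip f{h_v}-\Phi(v)$ consists of three parts.

The levels of $\varphi$ above $\LL$, paired with $u\eta_v$, contribute at most $7D^{-50}$ by \eqref{eq:u}. Those below $\LL$ contribute a function from a fixed linear space of dimension at most $2d$. The third part is $\sqrt{n_l}(\ip\psi{h_v}+\ip\varphi{y'_v})$. The maps $\psi\mapsto(\ip\psi{h_v})_v$ and $\varphi\mapsto(\ip\varphi{y'_v})_v$ from $H$ to $L_2(V')$ have Hilbert--Schmidt norms at most $3\sqrt L$ and $\delta$, and they act on vectors of length at most $\delta$ and $\sqrt L$. Every operator $W$ is within $\|W\|_{\rm HS}/\sqrt d$ of an operator of rank at most $d$. So the third part lies within $4\delta\sqrt{Ln_l/d}\le CD^{-59}$, in $L_2(V')$, of another fixed space of dimension at most $2d$.

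Together with \eqref{eq:h2}, this gives a nonrandom linear space $\FF$ of functions on $V'$ such that
$$
\dim\FF\le4d,\qquad\E\,{\rm dist}_{L_1}(\Phi,\FF)\le CD^{-50}.
$$
Let $\FF'$ consist of the truncations at $\pm D^3$ of the functions in $\FF$. Then $\E\,{\rm dist}_{L_2}^2(\Phi,\FF')\le CD^{-47}$. A set shattered by $\FF'$ is shattered by $\FF$, and so has at most $4d$ points. By Theorem \ref{thm:entropy}, $\FF'$ has a $D^{-20}$-net in $L_2(V')$ with at most $\exp(Cd\log D)$ elements. Let $\Theta$ be an element of the net nearest to $\Phi$. Then
\begin{equation}\label{eq:net}
\E\|\Phi-\Theta\|_{L_2(V')}^2\le CD^{-40}.
\end{equation}

\step{Step 3. The contradiction.}
Write $t^l=U\eps$, where $\eps=(\eps_k)_{k\notin T}$ and $\|U\|_{\rm HS}\le2$. Let $P_0$ be the orthogonal projection onto the right singular vectors of $U$ with singular values above $2D/\sqrt{n_l}$. Its rank is at most $n_l/D^2$, so by \eqref{eq:u},
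$$
\E\ip{\varphi^l}{UP_0\eps}\le2n_l^{-1/2}\,\E\sum_ka_k|(P_0\eps)_k|\le2n_l^{-1/2}\,\E|P_0\eps|\le2/D .
$$
Therefore $\tau_0=\frac{\sqrt{n_l}}{2D}U({\rm Id}-P_0)\eps$ satisfies $\E\ip{\varphi^l}{\tau_0}\ge\sqrt{n_l}/D^2$. It is the image of $\eps$ under a contraction, so $\E\exp\ip{\tau_0}\theta\le\exp(|\theta|^2/2)$ for all $\theta$. By Jensen's inequality, its conditional mean on an event of probability $\pi$ has length at most $\sqrt{2\log(1/\pi)}$. Hence
$$
\E\big|\E(\tau_0\,|\,\Theta)\big|\le C\sqrt{d\log D}\le\sqrt{n_l}/(2D^2).
$$
We may thus apply Lemma \ref{lem:test} to $\tau=\tau_0-\E(\tau_0\,|\,\Theta)$ and $(\varphi^j)_{j\in\LL}$, with $B=2D^2$ and $Q=D^8$. There are at most $CD^{128}n_l\le|V'|/2$ exceptional points. At every other point of $V'$, the definition of $u$ gives
$$
\E\,\Phi(v)\xi_v\ge\frac{\gamma_{J-l}\,\eta_v(v)}{8D^2}-\frac{2|\LL|}{D^8}\ge cD^{-13/2}-CD^{-8}\log D\ge D^{-7}.
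$$
But $\E\,\Theta(v)\xi_v=0$, because $\E(\tau\,|\,\Theta)=0$. Since $\E\xi_v^2\le1$, \eqref{eq:net} implies $D^{-14}/2\le CD^{-40}$. This is false for $D\ge C_0$.
\epf

To turn $\beta$ into signs we use the subgaussian form of Banaszczyk's theorem, as proved by Bansal, Dadush, Garg and Lovett.

\begin{Lemma}\label{lem:GS}{\rm\cite{BDGL}}
Let $v_k$, $k\in T$, be vectors of Euclidean norm at most $1$, and let $\beta\in[-1,1]^T$. There is a random choice of signs $(\chi_k)_{k\in T}$ such that $Z=\sum(\chi_k-\beta_k)v_k$ satisfies $\E\exp\ip Z\lambda\le\exp(20|\lambda|^2)$ for all $\lambda$. In particular, $\E\ip Z\lambda^2\le40|\lambda|^2$.
\end{Lemma}

\pf[Proof of Theorem \ref{thm:2}] Choose uniform signs outside $T$, and let $\beta$ be a minimizer in Lemma \ref{lem:low}. For $k\in T$ consider
$$
v_k=\frac14\Big(e_k,\ \big(a^{-1}2^{-(J-l)/4}(uz_k)^l\big)_{l\text{ low}}\Big)\in\R^T\oplus PH .
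$$
By \eqref{eq:u}, $|v_k|\le1$. Let $\chi$ be given by Lemma \ref{lem:GS}, and put $\theta=\chi-\beta$. The first block of coordinates shows that Lemma \ref{lem:high} applies to $c\theta$. The other blocks show that for each low level $l$,
$$
\E\Big|\sum_{k\in T}\theta_k(uz_k)^l\Big|\le Ca\,2^{(J-l)/4}\sqrt{n_l}\le\frac Cb\,2^{-(J-l)/4}\le C2^{(2\alpha-1/4)(J-l)} .
$$
These bounds have a bounded sum, so $\E\|\sum_{k\in T}\theta_kx_k\|_Y\le C$. Our signed sum is
$$
\sum_{k\notin T}\eps_k(x_k-Puz_k)+\Big(t+\sum_{k\in T}\beta_kx_k\Big)+\sum_{k\in T}\theta_kx_k,
$$
and the first two terms are controlled by Lemmas \ref{lem:high} and \ref{lem:low}. Thus $I_2(X)\le CM$, and Lemma \ref{lem:type2} completes the proof.
\epf

\noindent{\bf Remark.} In this example $I_2(X)\sim n^{1/4}$. Theorem \ref{thm:2} does not address the growth of $T_2(X)$ when $I_2(X)$ stays bounded.

\section{Sections of bodies with extremal volume ratio}\label{sec:vr}

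A body whose volume ratio is of order $\sqrt n$ has a projection of proportional dimension which is close to a cube \cite{MV04}. For sections, the dimension cannot exceed the order $\sqrt n$ in general, by an argument of Figiel and Johnson \cite{FJ} (see \cite[Section 2]{MV04}). We find the optimal Banach--Mazur distance at this dimension.

\begin{Theorem}\label{thm:vr}
{\rm(a)} If $D\subset\R^n$ is a symmetric convex body with $\vr(D)\ge\sqrt n/A$, then there is a subspace $E$ of dimension $k=\lceil\sqrt n\,\rceil$ such that
$$
d(D\cap E,B_\infty^k)\le CA .
$$

{\rm(b)} For $A\ge1$ and $n\ge CA^{10}$ there is a symmetric convex body $D\subset\R^n$ with $\vr(D)\ge c\sqrt n/A$, every section of which of dimension $k\ge\sqrt n$ is at distance at least $A$ from $B_\infty^k$.
\end{Theorem}

As in \cite{R,V}, we combine a bound on a gaussian average with the random selection from Talagrand's proof \cite{T95} of the Alon--Milman theorem. The point is that a selection of density about $n^{-1/2}$ gains a factor $\sqrt{\log n}$ over the gaussian average. This is exactly the factor lost in the following result of Bizeul and Klartag \cite{BK}, in the form it takes after the third moment bound of \cite{Le}; see \cite[Theorem 1.2]{Bi}.

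\begin{Lemma}\label{lem:M}
Let $D\subset\R^n$, $n\ge2$, be a symmetric convex body, and let $G$ be a centered gaussian vector with the same covariance as the uniform distribution on $D$. Then $\E\|G\|_D\le C\sqrt{\log n}$.
\end{Lemma}

We also need Theorem 3.1 of \cite{V}, applied to John's decomposition.

\begin{Lemma}\label{lem:V}
Assume that $B_2^n$ is the ellipsoid of maximal volume in $D$, and let $P$ be an orthogonal projection of rank $m$. There are $N\ge m/2$ contact points $f_1,\dots,f_N$ such that $|\sum a_iPf_i|\ge c\sqrt{m/n}\,|a|$ for all $a\in\R^N$.
\end{Lemma}

\pf[Proof of Theorem \ref{thm:vr}] (a) We may assume that $n$ is large, that $B_2^n$ is the ellipsoid of maximal volume in $D$, and that $A=\sqrt n/\vr(D)$. Then $D\subset\sqrt nB_2^n$ and $1\le A\le\sqrt n$. Let $\lambda_1^2\ge\dots\ge\lambda_n^2$ be the eigenvalues of the covariance of $G$. Their sum is at most $n$, so $s_i=\lambda_i\sqrt{i/n}\le1$. The elementary lower bound on the isotropic constant gives $(\prod\lambda_i)^{1/n}\ge c\,({\rm vol}\,D)^{1/n}\ge c/A$. Thus $\prod s_i\ge e^{-rn}$ for some $r$ with $0\le r\le C\log(2A)$.

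The same bound holds for the product over $i\ge n/(r+2)$, which has at least $n(r+1)/(r+2)$ factors. Hence there is an $m$ with
$$
m\ge\frac n{r+2}\ge\frac{cn}{\log(2A)},\qquad s_m\ge e^{-r-1}.
$$
We can take $r=\log(CA)$ here, so that $s_m\ge c/A$.

Apply Lemma \ref{lem:V} to the projection onto the first $m$ eigenvectors. Let $x_1,\dots,x_N$ be biorthogonal to the vectors $Pf_i$ in their span. Then $\ip{f_i}{x_j}=\delta_{ij}$, and contact points have dual norm $1$. Therefore
$$
\max_i|a_i|\le\Big\|\sum a_ix_i\Big\|_D\le\Big|\sum a_ix_i\Big|\le C\sqrt{n/m}\,|a| .
$$
In particular $\max_\pm\|\sum\pm x_i\|_D\le C\sqrt n$. Also, the covariance of $\sum g_ix_i$ is at most $Cs_m^{-2}\le CA^2$ times that of $G$. By Lemma \ref{lem:M},
$$
\E\Big\|\sum g_ix_i\Big\|_D\le CA\sqrt{\log n}.
$$
Put $\delta=8k/N\le C\log(2A)/\sqrt n$, and choose $\rho$ with $\mathbb P\{|g_1|>\rho\}=\delta$. Then $\rho\ge c\sqrt{\log n}$. Let $\sigma=\{i:|g_i|>\rho\}$. By the contraction principle,
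$$
\E\Big\|\sum_{i\in\sigma}\eps_ix_i\Big\|_D\le\rho^{-1}\,\E\Big\|\sum g_ix_i\Big\|_D\le CA .
$$
Symmetrization and the comparison theorem for Rademacher processes now give
$$
\E\sup_{f\in D^\circ}\sum_{i\in\sigma}|\ip f{x_i}|\le C\delta\sqrt n+C\,\E\Big\|\sum_{i\in\sigma}\eps_ix_i\Big\|_D\le CA .
$$
Since $|\sigma|\ge k$ with probability at least $3/4$, there is a set of $k$ indices on which $\max|a_i|\le\|\sum a_ix_i\|_D\le CA\max|a_i|$.

(b) By Kashin's theorem, there is an $n$-dimensional subspace $Z\subset\R^{2n}$ on which $\|x\|_1\ge c\sqrt n\,|x|$. Let $s=\lceil C_1A^4\rceil$, and let $D$ be the unit ball in $Z$ of the norm
$$
\|x\|=\max\Big\{\|x\|_\infty,\ \frac As\max_{|\sigma|=s}\sum_{j\in\sigma}|x(j)|\Big\}.
$$
Then $D$ lies between $A^{-1}(B_\infty^{2n}\cap Z)$ and $B_\infty^{2n}\cap Z$. By Vaaler's theorem on sections of the cube, its volume is at least $(2/A)^n$. An ellipsoid $W(B_2^n)\subset B_\infty^{2n}$ has $\|W\|_{\rm HS}^2\le2n$, and hence volume at most $2^{n/2}{\rm vol}\,B_2^n$. Thus $\vr(D)\ge c\sqrt n/A$.

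Suppose that $k\ge\sqrt n$ and that $y_1,\dots,y_k\in Z$ satisfy $\|y_i\|\ge1$ and $\max_\pm\|\sum\pm y_i\|<A$. Then $\sum_i|y_i(j)|<A$ for each $j$, so $\sum_i|y_i|\le CA\sqrt n\le CAk$. Hence at least half of the $y_i$ have $|y_i|\le CA$. For these vectors the second term of the norm is at most $CA^2/\sqrt s<1$ if $C_1$ is large, so each has a coordinate of modulus at least $1$. One coordinate serves at most $A$ of them. We obtain at least $k/(2A)\ge s$ coordinates $j$ with $\E|\sum_i\eps_iy_i(j)|\ge1$. Then $\E\|\sum\eps_iy_i\|\ge A$, a contradiction.
\epf

\end{document}
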